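\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\opm}{M}
\newcommand{\NV}{\mathrm{NV}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
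\newtheorem*{exa*}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional direct sums]{Fractional direct sums and the convergence problem\\ for the Navascu\'es--V\'ertesi hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Navascu\'es--V\'ertesi hierarchy is the standard sequence of semidefinite programs for bounding prepare-and-measure correlations with $d$-dimensional quantum messages. Whether it converges to the quantum value has been an open problem. This paper shows that it converges for $d\le2$ and fails to converge for every $d\ge3$. The limit is determined exactly: for $d\ge3$ it optimizes over direct sums of representations in which the multiplicities are nonnegative real numbers instead of integers.

The resulting error can be large. There are Boolean communication tasks for which no level of the hierarchy excludes a perfect qutrit protocol, although a perfect protocol needs arbitrarily high dimension. For all large $d$ there are tasks with quantum value at most $0.91$ for which no level gives a bound below $1$. The proofs combine polynomial identities, operator algebras and combinatorics.
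\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Noncommutative Positivstellens\"atze underlie the semidefinite hierarchies of quantum information theory. The best known of these \cite{NPA} deals with systems of unrestricted dimension. Many questions, however, concern systems of a fixed dimension $d$, and the basic setting for them is the prepare-and-measure scenario. Alice receives an input $x$ and sends Bob a state $\rho_x$ on $\C^d$. Bob receives an input $y$ and applies a measurement $(F_{y,b})_b$. A {\bf Boolean task} $\sT$ consists of a probability distribution $\mu$ on finitely many pairs $(x,y)$ and a bit $f(x,y)$ that Bob has to output. Its {\bf quantum value} is
$$Q_d(\sT)=\max\sum_{x,y}\mu(x,y)\tr\big(\rho_xF_{y,f(x,y)}\big).$$
By convexity, one may take the $\rho_x$ to be projections of rank one and the $F_{y,b}$ to be projections; shared randomness does not change the value. Upper bounds on $Q_d$ give lower bounds in one-way communication complexity and device-independent tests of dimension \cite{GBHA}.

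Navascu\'es and V\'ertesi \cite{NV} bound $Q_d$ as follows. Fix the ranks of the projections and record the traces of all their products of length at most $2k$. Then optimize over the vectors that lie in the \emph{linear span} of these records, are correctly normalized, and have a positive semidefinite moment matrix. This uses every linear relation that holds in dimension $d$, including all consequences of polynomial identities. Maximizing over the ranks gives
$$\NV_{d,1}(\sT)\ge\NV_{d,2}(\sT)\ge\cdots\ge Q_d(\sT).$$
The second level is often tight, and the method is in wide use; see \cite{TRR,TPBA,PTV}. Navascu\'es, Feix, Ara\'ujo and V\'ertesi \cite{NFAV} proved convergence for the companion hierarchies in which moments are taken in a vector state, including the one for Bell scenarios. Their argument does not cover the tracial hierarchy above, and the survey \cite{TPBA} records its convergence as unknown. Dimension-free tracial relaxations are known to detect only fractional invariants, such as the projective and tracial ranks of graphs \cite{MR,PSSTW}. The question is whether the linear relations of dimension $d$ remove this defect.

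We answer it using an idea of Klep, \v Spenko and Vol\v ci\v c \cite{KSV}, who separate what polynomial identities can certify from what requires the full trace ring. Polynomial identities bound the size of each irreducible block of a representation \cite[Theorem 5.5]{KSV}. To assemble the blocks into a matrix tuple with prescribed traces, one must also know that their multiplicities are integers. In the extension theorem \cite[Proposition 4.6 and Theorem 4.8]{KSV} this comes from the Cayley--Hamilton identity, which involves \emph{products} of traces. For $2\times2$ matrices the adjugate lets one do without them. This is why the Procesi--Schacher conjecture holds in size $2$ \cite{PS}, whereas it fails in size $3$ \cite[Theorem 3.1]{KSV}. The Navascu\'es--V\'ertesi hierarchy uses traces, but only linearly. We show that for $d\ge3$ the integrality of multiplicities is exactly what it loses.

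\begin{exa*}
For three projections $P_1,P_2,P_3$ consider
\begin{equation}\label{e:p0}
p_0=\sum_{\rm cyclic}\big(P_1P_2P_1-P_1P_2P_3P_2P_1\big).
\end{equation}
If the $P_i$ have rank one and $t_1,t_2,t_3\in[0,1]$ are the numbers $\tr(P_iP_j)$, $i<j$, then
$$\tr p_0=t_1+t_2+t_3-t_1t_2-t_2t_3-t_3t_1=1-t_1t_2t_3-\prod_i(1-t_i)\le1.$$
Let $\chi_{abc}$ be the character $(P_1,P_2,P_3)\mapsto(a,b,c)$, and set
$$L=\tfrac12(\chi_{110}+\chi_{101}+\chi_{011})+\tfrac32\chi_{000}.$$
This functional is nonnegative on hermitian squares and $L(1)=3$. Moreover,
\begin{align*}
2L={}&(\chi_{110}+\chi_{001}+\chi_{000})+(\chi_{101}+\chi_{010}+\chi_{000})\\
&+(\chi_{011}+\chi_{100}+\chi_{000})-(\chi_{100}+\chi_{010}+\chi_{001}),
\end{align*}
and each bracket is the trace on a triple of diagonal $3\times3$ projections of rank one. So $L$ passes every level of the hierarchy for $d=3$. Yet $L(p_0)=\frac32$.
\end{exa*}

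The polynomial $p_0$ has degree five, while the payoff of a Boolean task is bilinear. We will see that the same phenomenon occurs for such payoffs, and that it is the only obstruction to convergence.

\subsection{Main results and reader's guide}

Section \ref{s:prelim} fixes notation and defines the hierarchy. Section \ref{s:counter} answers the convergence question.

\begin{thmA}\label{ta:counter}
Let $d\ge3$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item There is a Boolean task $\sT$, with $\binom{2d}{2}$ inputs for each party, such that $Q_d(\sT)<1$ and $\NV_{d,k}(\sT)=1$ for all $k\ge2$.
\item For every $D\ge d$ there is a Boolean task $\sT$ such that $Q_D(\sT)<1$ and $\NV_{d,k}(\sT)=1$ for all $k\ge2$.
\end{enumerate}
\end{thmA}

The main step is Lemma \ref{l:span}, which finds all linear relations among the traces of diagonal tuples with given ranks. The tasks are equality problems on Kneser graphs.

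In Section \ref{s:limit} we compute the limit for an arbitrary hermitian polynomial $p$ in projective measurements. Let $r$ be the vector of prescribed ranks, let $Q(p,r)$ be the maximal trace of $p$ on tuples with these ranks, and let $\NV_k(p,r)$ be the bound at level $k$.

\begin{thmA}\label{ta:limit}
Let $r$ be a rank vector of dimension $d$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $d\le2$, then $\lim_k\NV_k(p,r)=Q(p,r)$. In particular, $\lim_k\NV_{2,k}(\sT)=Q_2(\sT)$ for every Boolean task $\sT$.
\item If $d\ge3$, then
\begin{equation}\label{e:lp}
\lim_k\NV_k(p,r)=\max\Big\{\sum_\delta\lambda_\delta\,Q(p,\delta)\colon\ \lambda_\delta\in\R_{\ge0},\ \sum_\delta\lambda_\delta\,\delta=r\Big\},
\end{equation}
where $\delta$ runs over the rank vectors with $\delta\le r$ entrywise.
\end{enumerate}
\end{thmA}

Requiring the $\lambda_\delta$ in \eqref{e:lp} to be integers gives $Q(p,r)$. Thus the limit is the linear programming relaxation of an integer program whose value is the quantum value. The upper bound in \eqref{e:lp} is proved by a Gelfand--Naimark--Segal construction at an extreme point together with polynomial identities, following \cite[Theorem 5.5]{KSV} and \cite{NFAV}. As a consequence we obtain a tracial Positivstellensatz in fixed dimension (Corollary \ref{c:put}).

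Section \ref{s:gap} shows that the error does not fade as the dimension grows.

\begin{thmA}\label{ta:gap}
For every sufficiently large $d$ there is a Boolean task $\sT$ such that $Q_d(\sT)\le0.91$ and $\NV_{d,k}(\sT)=1$ for all $k\ge2$.
\end{thmA}

Section \ref{s:exa} contains examples. One of them treats the version of the hierarchy for non-projective measurements, and gives a qutrit problem with quantum value exactly $\frac45$ for which no level gives a bound below $1$.

\section{Preliminaries}\label{s:prelim}

\subsection{Measurement algebras and rank vectors}

Let $I$ be a nonempty finite set and let $O_i$, $i\in I$, be nonempty finite sets of outcomes. Let $\cA$ be the universal unital complex $*$-algebra generated by projections $e_{i,a}$, for $i\in I$ and $a\in O_i$, subject to
$$e_{i,a}e_{i,b}=0\quad(a\ne b),\qquad \sum_{a\in O_i}e_{i,a}=1.$$
A {\bf word} is a product of generators, $\cA_k$ is the span of the words of length at most $k$, and $\Sigma^2$ is the cone of sums of elements $p^*p$.

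A {\bf representation} of dimension $n\ge1$ is a unital $*$-homomorphism $\pi\colon\cA\to\opm_n(\C)$. We write $\tau_\pi=\tr\circ\,\pi$, with the unnormalized trace, and $\rk\pi=(\operatorname{rank}\pi(e_{i,a}))_{i,a}$. The one-dimensional representations are the {\bf characters} $\chi_\omega$, indexed by $\omega\in\prod_iO_i$. Here $\chi_\omega(e_{i,a})$ is $1$ if $\omega_i=a$ and $0$ otherwise. A direct sum of characters is called {\bf diagonal}.

A {\bf rank vector} of dimension $d\ge1$ is a tuple $r=(r_{i,a})$ of nonnegative integers with $\sum_ar_{i,a}=d$ for every $i$. The set $V_r$ of representations with $\rk\pi=r$ is compact and contains a diagonal representation. Put
$$\cJ_r=\{p\in\cA\colon\pi(p)=0\ \ \forall\pi\in V_r\},\qquad
\cN_r=\{p\in\cA\colon\tau_\pi(p)=0\ \ \forall\pi\in V_r\}.$$
Then $\cJ_r$ is a $*$-ideal. The space $\cN_r$ is $*$-invariant and contains $\cJ_r$, all commutators, and the elements $d\,e_{i,a}-r_{i,a}$.

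A representation $\pi$ is {\bf admissible} for $r$ if $\rk\pi\le r$. A {\bf fractional direct sum} of rank $r$ is a functional
$$L=\sum_{j=1}^m\lambda_j\tau_{\pi_j},\qquad\lambda_j\in\R_{\ge0},\quad\pi_j\text{ admissible for }r,\quad\sum_j\lambda_j\rk\pi_j=r.$$

\subsection{The hierarchy}

Let $r$ have dimension $d$. Define $\cL_k(r)$ as the set of functionals $L$ in the real span of $\{\tau_\pi|_{\cA_{2k}}\colon\pi\in V_r\}$ such that
$$L(1)=d,\qquad L(p^*p)\ge0\quad\forall p\in\cA_k.$$
By finite-dimensional duality, lying in this span means that $L$ is hermitian and vanishes on $\cN_r\cap\cA_{2k}$. Hence the functionals on $\cA$ whose restrictions belong to every $\cL_k(r)$ form the set
$$\cL_\infty(r)=\{L\colon L(1)=d,\ L(\Sigma^2)\subseteq\R_{\ge0},\ L(\cN_r)=0\}.$$
For $p=p^*\in\cA_{2k}$ set
$$Q(p,r)=\max_{\pi\in V_r}\tau_\pi(p),\qquad\NV_k(p,r)=\max_{L\in\cL_k(r)}L(p).$$

\begin{lem}\label{l:lim}
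The sets $\cL_k(r)$ are compact, and $\NV_k(p,r)$ decreases to $\max\{L(p)\colon L\in\cL_\infty(r)\}$.
\end{lem}

\begin{proof}
If $e$ is a generator and $w$ a word, then
\begin{equation}\label{e:tele}
w^*w-(ew)^*(ew)=((1-e)w)^*((1-e)w).
\end{equation}
So $L\in\cL_k(r)$ satisfies $L(w^*w)\le d$ for words of length at most $k$. By the Cauchy--Schwarz inequality, $|L(w)|\le d$ for words of length at most $2k$. This gives compactness. Restriction maps $\cL_\infty(r)$ and $\cL_{k+1}(r)$ into $\cL_k(r)$. Finally, a sequence of maximizers $L_k\in\cL_k(r)$ has a subsequence converging on every word, and its limit lies in $\cL_\infty(r)$.
\end{proof}

\subsection{Boolean tasks}

Let $\sT$ be a Boolean task with input sets $\cX,\cY$. Take $I=\cX\sqcup\cY$ and $O_i=\{0,1\}$, and write $\rho_x=e_{x,1}$ and $F_{y,b}=e_{y,b}$. The payoff is
$$p_\sT=\frac12\sum_{x,y}\mu(x,y)\big(\rho_xF_{y,f(x,y)}+F_{y,f(x,y)}\rho_x\big).$$
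Then
$$Q_d(\sT)=\max_rQ(p_\sT,r),\qquad\NV_{d,k}(\sT)=\max_r\NV_k(p_\sT,r),$$
where $r$ runs over the rank vectors of dimension $d$ with $r_{x,1}=1$ for all $x\in\cX$.

This is the tracial program of \cite{NV}. That paper takes real parts of the moment matrices, which does not affect the value because $V_r$ is closed under complex conjugation. If $k\ge2$, then $L(\rho_xF_{y,b})=L(\rho_xF_{y,b}\rho_x)\ge0$ and $\sum_bL(\rho_xF_{y,b})=1$ for every feasible $L$. Therefore
\begin{equation}\label{e:le1}
\NV_{d,k}(\sT)\le1\qquad(k\ge2).
\end{equation}

\section{Counterexample to convergence in dimension at least three}\label{s:counter}

In this section we show that for $d\ge3$ every fractional direct sum passes all levels of the hierarchy, and deduce Theorem \ref{ta:counter}.

\subsection{Linear relations among diagonal representations}

Fix a rank vector $r$ of dimension $d$. Let $O_i'=\{a\in O_i\colon r_{i,a}\ge1\}$ and $\Omega_r=\prod_iO_i'$, so that $\Omega_r$ indexes the admissible characters. A {\bf configuration} is a tuple $(\omega^1,\dots,\omega^d)\in\Omega_r^d$ such that $\chi_{\omega^1}\oplus\cdots\oplus\chi_{\omega^d}\in V_r$. In other words, for every $i$, each $a\in O_i$ occurs exactly $r_{i,a}$ times among $\omega^1_i,\dots,\omega^d_i$. The {\bf counting measure} of a configuration is the sum of the unit masses at its entries.

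\begin{lem}\label{l:span}
Let $d\ge3$ and $t\in\R$. Suppose $c\colon\Omega_r\to\R$ satisfies
$$\sum_{\omega\colon\omega_i=a}c(\omega)=t\,r_{i,a}\qquad\text{for all }i,a.$$
Then $c$ is a real linear combination of counting measures of configurations.
\end{lem}

\begin{proof}
Let $g\colon\Omega_r\to\R$ satisfy $\sum_sg(\omega^s)=0$ for every configuration. By duality it suffices to show $\sum_\omega c(\omega)g(\omega)=0$.

For $a,b\in O_j'$ write $a\sim b$ if $a\ne b$, or if $a=b$ and $r_{j,a}\ge2$. This says that $a,b$ can be the first two terms of a sequence with multiplicities $(r_{j,a'})_{a'}$. Any two elements of $O_j'$, distinct or not, have a common neighbor for $\sim$. This is clear if $|O_j'|\ge3$. Otherwise $d\ge3$ forces $r_{j,a'}\ge2$ for some $a'$, and $a'$ is a neighbor of every element.

Fix $i\in I$ and distinct $a,b\in O_i'$. For $u\in\prod_{j\ne i}O_j'$ put
$$\Delta(u)=g(a,u)-g(b,u).$$
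If $u_j\sim v_j$ for all $j\ne i$, then some configuration begins with $(a,u),(b,v)$. Replacing these two entries by $(b,u),(a,v)$ gives another configuration. Subtracting the two relations for $g$ yields $\Delta(u)=\Delta(v)$. Since any two tuples have a common coordinatewise neighbor, $\Delta$ is constant.

So the effect on $g$ of changing one coordinate does not depend on the other coordinates. Hence $g(\omega)=\sum_ig_i(\omega_i)$ for some functions $g_i\colon O_i'\to\R$. Summing over any configuration gives $\sum_{i,a}r_{i,a}g_i(a)=0$, and thus
\[\sum_\omega c(\omega)g(\omega)=t\sum_{i,a}r_{i,a}g_i(a)=0.\qedhere\]
\end{proof}

\begin{prop}\label{p:frac}
If $d\ge3$, then every fractional direct sum of rank $r$ belongs to $\cL_\infty(r)$.
\end{prop}

\begin{proof}
Let $L=\sum_j\lambda_j\tau_{\pi_j}$ be such a sum. Clearly $L(\Sigma^2)\subseteq\R_{\ge0}$ and $L(1)=d$. For each $j$, the vector $r-\rk\pi_j$ is a rank vector or zero. Let $\sigma_j$ be a diagonal representation with these ranks, or the zero representation, respectively. Then $\pi_j\oplus\sigma_j\in V_r$ and
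$$L=\sum_j\lambda_j\tau_{\pi_j\oplus\sigma_j}-\sum_j\lambda_j\tau_{\sigma_j}.$$
The last sum has the form $\sum_{\omega\in\Omega_r}c(\omega)\chi_\omega$, where the marginals of $c$ are
$$\sum_j\lambda_j(r-\rk\pi_j)=\Big(\sum_j\lambda_j-1\Big)r.$$
By Lemma \ref{l:span} it is a linear combination of traces of diagonal members of $V_r$. Therefore $L(\cN_r)=0$.
\end{proof}

\subsection{Equality problems on Kneser graphs}

Write $[n]=\{1,\dots,n\}$. In the task $\sT_{n,\ell}$ both inputs are $\ell$-subsets of $[n]$. The distribution $\mu$ is uniform on the pairs that are equal or disjoint, and $f(x,y)=1$ if and only if $x=y$.

Suppose $Q_D(\sT_{n,\ell})=1$. In an optimal strategy, let the unit vector $\psi_x\in\C^D$ span the range of $\rho_x$. Then $F_{y,1}\psi_y=\psi_y$, and $F_{y,1}\psi_x=0$ if $x\cap y=\emptyset$. So
\begin{equation}\label{e:orth}
x\cap y=\emptyset\quad\Longrightarrow\quad\psi_x\perp\psi_y.
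\end{equation}
This link between equality problems and orthogonal representations of graphs is due to de Wolf \cite{dW}.

\begin{lem}\label{l:doily}
If $d\ge3$, then $Q_d(\sT_{2d,2})<1$.
\end{lem}

\begin{proof}
Suppose unit vectors $\psi_x\in\C^d$ satisfy \eqref{e:orth}. The $d-3$ vectors indexed by $\{7,8\},\dots,\{2d-1,2d\}$ are orthonormal, and they are orthogonal to $\psi_x$ for all $x\subset[6]$. Hence we may assume $d=3$.

Call a triple $A\subset[6]$ flat if the three vectors $\psi_x$ with $x\subset A$ are parallel. For a partition of $[6]$ into two triples, the two corresponding spans are orthogonal in $\C^3$, so one of the triples is flat. There are ten such partitions, and therefore at least ten flat triples. Each contains three of the fifteen pairs, so two distinct flat triples $\{a,b,c\}$ and $\{a,b,c'\}$ share a pair. Then $\psi_{\{a,c\}}$ and $\psi_{\{b,c'\}}$ are both parallel to $\psi_{\{a,b\}}$. This contradicts \eqref{e:orth}.
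\end{proof}

\begin{proof}[Proof of Theorem \ref{ta:counter}]
Consider $\sT=\sT_{d\ell,\ell}$. For $j\in[d\ell]$ let $\chi_j$ be the character that sends $\rho_x$ and $F_{x,1}$ to $1$ if $j\in x$, and to $0$ otherwise. Put
$$L=\frac1\ell\sum_{j=1}^{d\ell}\chi_j.$$
Then $L(1)=d$ and $L(\rho_x)=L(F_{y,1})=1$. So $L$ is a fractional direct sum for the rank vector $r$ with $r_{i,1}=1$ and $r_{i,0}=d-1$ for all $i$. Since $L(\rho_xF_{y,1})=|x\cap y|/\ell$, we have $L(p_\sT)=1$. Proposition \ref{p:frac} and \eqref{e:le1} give $\NV_{d,k}(\sT)=1$ for all $k\ge2$.

For $\ell=2$, Lemma \ref{l:doily} now proves (1). For (2), cover the unit sphere of $\C^D$ by finitely many sets of diameter less than $\sqrt2$, say $N$ of them. None of these sets contains two orthogonal vectors. So if $Q_D(\sT)=1$, then by \eqref{e:orth} the $\ell$-subsets of $[d\ell]$ can be colored with $N$ colors so that disjoint sets get different colors. By Lov\'asz's theorem \cite{Lov}, such a coloring of the $\ell$-subsets of $[n]$, with $n\ge2\ell$, needs $n-2\ell+2$ colors. Hence $(d-2)\ell+2\le N$, which fails for large $\ell$.
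\end{proof}

\begin{rem}
Much better lower bounds on the dimension in \eqref{e:orth} are given by Haviv \cite{Hav}.
\end{rem}

\section{The limit of the hierarchy}\label{s:limit}

In this section we prove the converse of Proposition \ref{p:frac} in every dimension. We then derive Theorem \ref{ta:limit} and a Positivstellensatz.

\subsection{A decomposition theorem}

Two classical facts are needed. By the Amitsur--Levitzki theorem \cite[Section 1.4]{Row}, $\opm_n(\C)$ satisfies the standard identity
$$s_{2m}(z_1,\dots,z_{2m})=\sum_{\kappa\in S_{2m}}\operatorname{sgn}(\kappa)\,z_{\kappa(1)}\cdots z_{\kappa(2m)}=0$$
if and only if $n\le m$. Secondly, a von Neumann factor is either isomorphic to $\opm_n(\C)$ for some $n\le m$, or contains a (possibly nonunital) copy of $\opm_{m+1}(\C)$ \cite[Chapter 6]{KR}.

\begin{prop}\label{p:dec}
Let $r$ be a rank vector of any dimension $d$, let $L\in\cL_\infty(r)$ and $m\ge1$. Then $L$ agrees on $\cA_m$ with a fractional direct sum of rank $r$.
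\end{prop}

\begin{proof}
Let $K$ be the set of functionals $\varphi$ on $\cA$ that satisfy $\varphi(1)=1$, are nonnegative on $\Sigma^2$, and vanish on commutators and on $\cJ_r$. Then $L/d\in K$. As in Lemma \ref{l:lim}, $|\varphi(w)|\le1$ for every word $w$. So $K$ is convex and compact for pointwise convergence. Let $\varphi$ be an extreme point of $K$.

\smallskip{\sc Step 1:} GNS construction.\\
Let $\pi$ be the GNS representation of $\varphi$ on a Hilbert space, with cyclic unit vector $\xi$. It acts by bounded operators because $\cA$ is generated by projections. Since $\cJ_r$ is a $*$-ideal on which $\varphi$ vanishes, $\pi(\cJ_r)=0$. Let $\cM$ be the strong closure of $\pi(\cA)$. The vector state of $\xi$ is a trace on $\cM$, because multiplication is separately strongly continuous.

We claim that $\cM$ is a factor. Suppose $z\ne0,1$ is a central projection. Since $\xi$ is cyclic, $\theta=\|z\xi\|^2$ lies in $(0,1)$. The functionals
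$$\varphi_1(p)=\theta^{-1}\langle\pi(p)\xi,z\xi\rangle,\qquad\varphi_2(p)=(1-\theta)^{-1}\langle\pi(p)\xi,(1-z)\xi\rangle$$
belong to $K$, and $\varphi=\theta\varphi_1+(1-\theta)\varphi_2$. Hence $\varphi_1=\varphi$, which gives $z\xi=\theta\xi$. This is impossible for a projection.

\smallskip{\sc Step 2:} Size and ranks of a block.\\
All values of $s_{2d}$ on $\cA$ lie in $\cJ_r$, so $\pi(\cA)$ satisfies $s_{2d}$. Passing to strong limits in one variable at a time, so does $\cM$. Therefore $\cM\cong\opm_n(\C)$ with $n\le d$. We obtain a surjective representation $\sigma\colon\cA\to\opm_n(\C)$ with $\sigma(\cJ_r)=0$. By uniqueness of the trace, $\varphi=\tau_\sigma/n$.

Let $e=e_{i,a}$ and $h=r_{i,a}$. If $h=0$, then $e\in\cJ_r$ and $\sigma(e)=0$. Otherwise
$$s_{2h}(ep_1e,\dots,ep_{2h}e)\in\cJ_r\qquad\forall p_1,\dots,p_{2h}\in\cA.$$
So the matrix algebra $\sigma(e)\opm_n(\C)\sigma(e)$ satisfies $s_{2h}$, whence $\operatorname{rank}\sigma(e)\le h$. Thus $\sigma$ is admissible for $r$.

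\smallskip{\sc Step 3:} Conclusion.\\
By the Krein--Milman theorem, $L/d$ lies in the closed convex hull of
$$C=\{\tau_\sigma/\dim\sigma\colon\sigma\text{ admissible for }r\}.$$
The set $C$ is compact, being a finite union of continuous images of sets $V_\delta$. Since $\cA_m$ is finite-dimensional, the convex hull of $C|_{\cA_m}$ is closed. Hence $L=\sum_j\lambda_j\tau_{\pi_j}$ on $\cA_m$, for finitely many admissible $\pi_j$ and $\lambda_j\ge0$. Finally, $d\,e_{i,a}-r_{i,a}\in\cN_r$ gives $L(e_{i,a})=r_{i,a}$, which means $\sum_j\lambda_j\rk\pi_j=r$.
\end{proof}

\subsection{Qubits}

In dimension two the adjugate supplies a linear relation that pairs each character with its complement.

\begin{prop}\label{p:qubit}
Let $d\le2$, $L\in\cL_\infty(r)$ and $m\ge1$. Then $L$ agrees on $\cA_m$ with a convex combination of functionals $\tau_\pi$, $\pi\in V_r$.
\end{prop}

\begin{proof}
Write $L=\sum_j\lambda_j\tau_{\pi_j}$ on $\cA_m$ as in Proposition \ref{p:dec}. An admissible representation of dimension $d$ belongs to $V_r$. This settles $d=1$, so let $d=2$.

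For a generator $e=e_{i,a}$ put $\bar e=r_{i,a}-e$. For a sequence of generators with product $w=e^{(1)}\cdots e^{(n)}$, $n\le m$, put $\bar w=\bar e^{(n)}\cdots\bar e^{(1)}\in\cA_m$. On $\opm_2(\C)$ the map $\adj X=\tr(X)-X$ reverses products and preserves the trace. So for $\pi\in V_r$ we have $\pi(\bar w)=\adj\pi(w)$ and $\tau_\pi(\bar w)=\tau_\pi(w)$. It follows that $w-\bar w\in\cN_r$ and $L(w)=L(\bar w)$.

If $\pi_j$ is a character, let $\pi_j'$ be the character with rank vector $r-\rk\pi_j$. Then $\pi_j(\bar w)=\pi_j'(w)$ and $\pi_j\oplus\pi_j'\in V_r$. Therefore
$$L(w)=\frac{L(w)+L(\bar w)}2=\sum_{\dim\pi_j=2}\lambda_j\,\tau_{\pi_j}(w)+\sum_{\dim\pi_j=1}\frac{\lambda_j}2\,\tau_{\pi_j\oplus\pi_j'}(w).$$
The coefficients on the right add up to $1$ because $L(1)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ta:limit}]
Choose $m\ge1$ with $p\in\cA_m$. Part (1) follows from Lemma \ref{l:lim} and Proposition \ref{p:qubit}.

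Let $d\ge3$. By Lemma \ref{l:lim} and Propositions \ref{p:frac} and \ref{p:dec}, the limit is the maximum of $\sum_j\lambda_j\tau_{\pi_j}(p)$ over fractional direct sums of rank $r$. Replacing each $\pi_j$ by a maximizer of $\tau_\pi(p)$ with the same rank vector, and collecting terms, gives \eqref{e:lp}.
\end{proof}

\subsection{A tracial Positivstellensatz}

The dual form of these results describes the inequalities that the hierarchy can certify.

\begin{cor}\label{c:put}
Let $r$ be a rank vector of dimension $d$ and $p=p^*\in\cA$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $d\le2$ and $\tau_\pi(p)>0$ for all $\pi\in V_r$, then $p\in\Sigma^2+\cN_r$.
\item Let $d\ge3$. Then $p+\ve\in\Sigma^2+\cN_r$ for all $\ve>0$ if and only if $L(p)\ge0$ for every fractional direct sum $L$ of rank $r$.
\end{enumerate}
\end{cor}

\begin{proof}
For a word $w$ and $\zeta\in\C$ with $|\zeta|=1$, equation \eqref{e:tele} gives
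$$2-\zeta w-\bar\zeta w^*=(1-\zeta w)^*(1-\zeta w)+(1-w^*w)\in\Sigma^2.$$
So $1$ is an algebraic interior point of the cone of hermitian elements of $\Sigma^2+\cN_r$. If a hermitian $q$ is outside this cone, the Eidelheit--Kakutani separation theorem \cite[Corollary III.1.7]{Bar} yields, after scaling, some $L\in\cL_\infty(r)$ with $L(q)\le0$. Taking $q=p$ and using Proposition \ref{p:qubit} proves (1). Taking $q=p+\ve$ and using Proposition \ref{p:dec} proves the ``if'' part of (2). The ``only if'' part follows from Proposition \ref{p:frac}.
\end{proof}

\section{A gap independent of the dimension}\label{s:gap}

In this section we prove Theorem \ref{ta:gap}. The task is a dictatorship test, a standard device in the analysis of Boolean functions \cite{OD}. We begin with a criterion in which one spare unit of weight is used to round the ranks.

\begin{lem}\label{l:cover}
Let $\sT$ be a Boolean task and $d\ge3$. Suppose there are sets $\cX_j\subseteq\cX$, functions $g_j\colon\cY\to\{0,1\}$ and weights $\lambda_j\ge0$, for $j\in[n]$, such that
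\begin{enumerate}[label={\rm(\roman*)}]
\item $f(x,y)=g_j(y)$ whenever $x\in\cX_j$ and $\mu(x,y)>0$;
\item $\sum_j\lambda_j=d-1$, and $c_x=\sum_{j\colon x\in\cX_j}\lambda_j\ge1$ for every $x\in\cX$.
\end{enumerate}
Then $\NV_{d,k}(\sT)=1$ for all $k\ge2$.
\end{lem}

\begin{proof}
Put $m_y=\sum_j\lambda_jg_j(y)$. We define random points $\omega^0,\dots,\omega^n$ of $\{0,1\}^I$ with independent coordinates. For $j\ge1$ let $\omega^j_y=g_j(y)$, and let $\omega^j_x$ have mean $1/c_x$ if $x\in\cX_j$ and mean $0$ otherwise. Let $\omega^0_x=0$, and let $\omega^0_y$ have mean $\lceil m_y\rceil-m_y$. Then
$$L=\E\chi_{\omega^0}+\sum_{j\ge1}\lambda_j\,\E\chi_{\omega^j}$$
satisfies $L(1)=d$, $L(\rho_x)=1$ and $L(F_{y,1})=\lceil m_y\rceil$. So the values of $L$ on the generators form a rank vector $r$. A character occurring in $L$ with positive weight vanishes on every generator $e_{i,a}$ with $r_{i,a}=0$, and is therefore admissible. Thus $L$ is a fractional direct sum of rank $r$. By (i), $L(\rho_xF_{y,f(x,y)})=L(\rho_x)=1$ whenever $\mu(x,y)>0$. Now apply Proposition \ref{p:frac} and \eqref{e:le1}.
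\end{proof}

Below, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\begin{lem}\label{l:norm}
Hermitian matrices $A,B$ satisfy $\|A+B\|\le\max(\|A\|,\|B\|)+\sqrt{3\|AB\|}$.
\end{lem}

\begin{proof}
For the block row $C=(A\ \ B)$ we have
$$\|A^2+B^2\|=\|CC^*\|=\|C^*C\|=\left\|\begin{pmatrix}A^2&AB\\BA&B^2\end{pmatrix}\right\|\le\max(\|A\|,\|B\|)^2+\|AB\|.$$
Adding $\|AB+BA\|\le2\|AB\|$ bounds $\|A+B\|^2$ as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ta:gap}]
Let $d\ge4$, $\ve=1/(d-2)$ and $n\in\N$. It is convenient to write bits as $\pm1$. Consider the following experiment. Let $S\subseteq[n]$ contain each element independently with probability $\ve$, and let $b\in\{\pm1\}$ be uniform and independent of $S$. Put
$$z_j=\frac{1_S(j)-\ve}{1-\ve}\in[-1,1].$$
Given $S$ and $b$, choose $h\in\{\pm1\}^n$ with independent coordinates of means $bz_j$. In particular, $h_j=b$ for $j\in S$. Alice receives $S$, Bob receives $h$, and Bob has to output $b$. The Boolean task $\sT$ is this experiment conditioned on $|S|\ge n/(d-1)$.

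\smallskip{\sc Step 1:} The value of the hierarchy.\\
Lemma \ref{l:cover} applies with $\cX_j=\{S\in\cX\colon j\in S\}$, $g_j(h)=h_j$ and $\lambda_j=(d-1)/n$. Hence $\NV_{d,k}(\sT)=1$ for $k\ge2$.

Since $\ve>1/(d-1)$, the conditioning event has probability tending to $1$ as $n\to\infty$. So it suffices to show that in the unconditioned experiment every strategy succeeds with probability at most $\frac{29}{32}+O(d^{-1/4})$, uniformly in $n$. Indeed, $\frac{29}{32}<0.91$.

\smallskip{\sc Step 2:} Linearization.\\
Bob's strategy is given by hermitian $d\times d$ matrices $G(h)=F_{h,1}-F_{h,-1}$ of norm at most $1$. The success probability is at most $\frac12(1+\E\|Z\|)$, where
$$Z=\E[\,b\,G(h)\mid S\,],\qquad\|Z\|\le1.$$
Expand $G(h)=\sum_{U\subseteq[n]}G_U\prod_{j\in U}h_j$. The $G_U$ are hermitian, and $\sum_UG_U^2\preceq1$ by Parseval's identity. Moreover,
$$Z=\sum_{|U|\text{ odd}}G_U\prod_{j\in U}z_j.$$
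The $z_j$ are independent, with mean $0$ and variance $s=\ve/(1-\ve)=1/(d-3)$. Writing $A_j=G_{\{j\}}$, we obtain
\begin{equation}\label{e:lin}
\E\Big\|Z-\sum_jz_jA_j\Big\|_2^2\le s^3d.
\end{equation}

\smallskip{\sc Step 3:} Splitting into independent halves.\\
Define $\ve'\in(0,1)$ by $(1-\ve')^2=1-\ve$. Realize $S$ as $S'\cup S''$, where $S',S''$ are independent and contain each element independently with probability $\ve'$. Define $z_j',z_j''$ from $S',S''$ and $\ve'$ in the same way as $z_j$. Then
$$1-z_j=(1-z_j')(1-z_j'').$$
The variance $s'=\ve'/(1-\ve')$ of $z_j'$ satisfies $(1+s')^2=1+s$, so $s'\le s/2$. The matrices $\Lambda'=\sum_jz_j'A_j$ and $\Lambda''=\sum_jz_j''A_j$ are independent and identically distributed, and $\E\Lambda'^2=s'\sum_jA_j^2\preceq s'$. Hence
$$\E\Big\|\sum_jz_j'z_j''A_j\Big\|_2^2\le s'^2d,\qquad
\E\|\Lambda'\Lambda''\|_2^2=\tr\big(\E\Lambda'^2\;\E\Lambda''^2\big)\le s'^2d.$$
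Together with \eqref{e:lin}, the first estimate gives $\E\|Z-\Lambda'-\Lambda''\|=O(d^{-1/2})$. The second gives $\E\sqrt{\|\Lambda'\Lambda''\|}=O(d^{-1/4})$. Put $\alpha=\min(1,\|\Lambda'\|)$ and $\beta=\min(1,\|\Lambda''\|)$. By Lemma \ref{l:norm} and $\|Z\|\le1$,
$$\E\|Z\|\le\E\max(\alpha,\beta)+O(d^{-1/4}).$$

\smallskip{\sc Step 4:} Conclusion.\\
We have $\E\alpha^2\le\E\tr\Lambda'^2\le s'd\le\frac12+O(d^{-1})$. Let $\Phi$ be the common distribution function of $\alpha$ and $\beta$. From $(\Phi(t)-\frac34t)^2\ge0$ we get
$$1-\Phi(t)^2\le\big(1-\tfrac34t\big)^2+\tfrac34\cdot2t\,(1-\Phi(t)).$$
Integrating over $[0,1]$ yields
$$\E\max(\alpha,\beta)\le\tfrac7{16}+\tfrac34\,\E\alpha^2\le\tfrac{13}{16}+O(d^{-1}).$$
So the success probability is at most $\frac{29}{32}+O(d^{-1/4})$.
\end{proof}

\section{Examples}\label{s:exa}

We close with examples that test the hypotheses of our results and extend them to non-projective measurements.

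\begin{exa}
Let $r$ prescribe three projections of rank one in dimension $d\ge2$, and let $p_0$ be as in \eqref{e:p0}. Then $Q(p_0,r)=1$, while the fractional direct sum
$$L=\tfrac12(\chi_{110}+\chi_{101}+\chi_{011})+\big(d-\tfrac32\big)\chi_{000}$$
has $L(p_0)=\frac32$. For $d\ge3$, the element $p=\frac5{4d}-p_0$ has trace at least $\frac14$ on $V_r$, but $p\notin\Sigma^2+\cN_r$ because $L(p)<0$. So Corollary \ref{c:put}(1) fails in every dimension $d\ge3$.

For $d=2$, Theorem \ref{ta:limit}(1) shows that $L\notin\cL_\infty(r)$. Indeed, for $w=P_1P_2P_3$ we have $L(w)=0$ and $L(\bar w)=\frac12$. So Lemma \ref{l:span} and Proposition \ref{p:frac} fail for $d=2$.
\end{exa}

\begin{exa}\label{exa:povm}
A general measurement with $n$ outcomes on $\C^d$ is treated in \cite{NV} by dilation. One uses a projective measurement $(F_j)_{j\in[n]}$ on $\C^{nd}$ with all ranks equal to $d$, and states supported in a fixed projection $\Pi$ of rank $d$. The hierarchy is defined as before from the span of the traces of such tuples, with $L(1)=nd$. We include $\Pi$ among the generators, which can only tighten the bounds.

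Let $d\ge3$ and $n=d\ell$ with $\ell\ge2$. Alice receives a uniformly random $\ell$-subset $x\subset[n]$. Bob has no input and has to output an element of $x$. We claim that the quantum value is
\begin{equation}\label{e:povm}
1-\binom{n-d}{\ell}\Big/\binom{n}{\ell},
\end{equation}
while no level of the hierarchy gives a bound below $1$. For $d=3$ and $\ell=2$ the value \eqref{e:povm} is $\frac45$. As $\ell\to\infty$ it tends to $1-(1-1/d)^d$.

The value \eqref{e:povm} is attained by sending an element of $x\cap[d]$ whenever there is one. For the upper bound let $M_j\succeq0$ with $\sum_jM_j=1$ on $\C^d$. Then
$$\sum_{j\in x}\tr(\rho_xM_j)\le\Big\|\sum_{j\in x}M_j\Big\|\le1-\det\Big(\sum_{j\notin x}M_j\Big).$$
By the Cauchy--Binet formula, $\det(\sum_jt_jM_j)$ is a form of degree $d$ in $t$ with nonnegative coefficients, and they add up to $1$. Each of its monomials involves at most $d$ indices. A random $x$ avoids these indices with probability at least $\binom{n-d}{\ell}/\binom n\ell$. This proves \eqref{e:povm}. The use of determinants here is borrowed from Frenkel and Weiner \cite{FW}, and the family of instances is the familiar one from maximum coverage; cf.~\cite{BF}.

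Now let $r$ be the rank vector of dimension $d$ for the states alone. For $\omega\in\Omega_r$ and $j\in[n]$, let $\chi_{\omega,j}$ be the character with $\Pi\mapsto1$, $\rho_x\mapsto\omega_x$ and $F_j\mapsto1$. Let $\chi^0_j$ be the character with $\Pi\mapsto0$, $\rho_x\mapsto0$ and $F_j\mapsto1$. For a signed measure $c$ on $\Omega_r\times[n]$ put
$$L_c=\sum_{\omega,j}c(\omega,j)\,(\chi_{\omega,j}-\chi_j^0)+d\sum_j\chi_j^0.$$
Call $((\omega^s,j^s))_{s=1}^d$ a labeled configuration if $(\omega^s)_s$ is a configuration and the $j^s\in[n]$ are arbitrary. If $c$ is its counting measure, then $L_c$ is the trace of a diagonal dilated strategy.

Let $\omega(j)_x=1$ if $j\in x$ and $\omega(j)_x=0$ otherwise. Let $c^*$ give mass $1/\ell$ to each point $(\omega(j),j)$. Suppose a function $g$ sums to zero over every labeled configuration. Every $\omega\in\Omega_r$ occurs in a configuration, so changing one label shows that $g(\omega,j)$ does not depend on $j$. Then $g$ annihilates $c^*$ by Lemma \ref{l:span}. Thus $c^*$ is a linear combination of counting measures of labeled configurations. The combination is affine because all these measures have mass $d$. So $L_{c^*}$ is an affine combination of traces of dilated strategies. It is also a nonnegative combination of characters, and therefore passes every level. Finally, $\sum_{j\in x}L_{c^*}(\rho_xF_j)=1$ for every $x$.
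\end{exa}

\begin{rem}
The functionals used in Theorems \ref{ta:counter} and \ref{ta:gap} and in Example \ref{exa:povm} are nonnegative combinations of characters, and also affine combinations of traces of diagonal strategies. So these counterexamples persist over real Hilbert spaces. They also persist if one adds constraints $L(q)\ge0$ for polynomials $q$ that are positive semidefinite on all strategies. Excluding them requires a different formulation. One option is to write $\rho_x=U_x\psi\psi^*U_x^*$ with unitaries $U_x$, and to use the convergent vector-state hierarchy of \cite{NFAV}.
\end{rem}

\end{document}
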